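\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\title{The $C^{\alpha}$ regularity of hypoelliptic ultraparabolic
equations by self-similar averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang and Zhang
that weak solutions of
$\partial_t u=\sum_{i,j=1}^{m_0}X_i(a_{ij}X_ju)+X_0u$, with measurable
coefficients on a homogeneous Lie group, are H\"older continuous. Local
boundedness and the decay of oscillation both follow from one Poincar\'e
type inequality, obtained by averaging against a self-similar weight. The
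proof uses no fundamental solution, subelliptic estimate, Sobolev
inequality or explicit trajectory.
\end{abstract}

{\small keywords: ultraparabolic equations, homogeneous groups, H\"older
continuity, Poincar\'e type inequality}

\section{Introduction}

The model for the equations studied here is Kolmogorov's equation
\begin{equation}\label{model}
\partial_tu+y\,\partial_xu=\partial_y\big(a(x,y,t)\,\partial_yu\big),
\end{equation}
where $a$ is measurable and lies between two positive constants. It
diffuses in $y$ only, so regularity in $x$ has to come from the transport
term. Pascucci and Polidoro \cite{PP} proved local boundedness for
equations of this type, and Cinti and Polidoro \cite{CP} extended their
result to operators on homogeneous Lie groups. H\"older continuity was
proved for Kolmogorov type equations by Zhang \cite{Z} and by Wang and
Zhang \cite{WZ1}, and then in the group setting by Wang and Zhang
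\cite{WZ}. The purpose of this note is a simpler proof of the theorem of
\cite{WZ}, including the local boundedness, which is quoted there from
\cite{CP}.

Let $X_0,X_1,\dots,X_{m_0}$ be smooth vector fields on $\R^N$. Write
$z=(x,t)$, $X=(X_1,\dots,X_{m_0})$ and $Y=X_0-\partial_t$. The equation is
\begin{equation}\label{eq}
\sum_{i,j=1}^{m_0}X_i\big(a_{ij}(z)X_ju\big)+Yu=0 .
\end{equation}
An absolutely continuous path $\gamma:[0,T]\to\R^{N+1}$ is
\emph{admissible} if
\[
\gamma'(s)=\sum_{k=1}^{m_0}\omega_k(s)X_k(\gamma(s))+Y(\gamma(s))
\quad\text{a.e.}
\]
for a bounded measurable control $\omega$. The hypotheses are those of
\cite{WZ}; the last two go back to Kogoj and Lanconelli \cite{KL}.

\medskip
\noindent$\mathbf{[H_1]}$ The matrix $A=(a_{ij})$ is measurable and
symmetric, and its eigenvalues lie in $[\lambda^{-1},\lambda]$ for a
constant $\lambda\ge1$.

\medskip
\noindent$\mathbf{[H_2]}$ There is a Lie group $G=(\R^{N+1},\circ)$ on
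which $X_1,\dots,X_{m_0},Y$ are left invariant. For some positive integers
$q_i$, the dilations
$\delta_r=\mathrm{diag}(r^{q_1},\dots,r^{q_N},r^2)$, $r>0$, are
automorphisms of $G$, and
\[
X[f(\delta_r\,\cdot)]=r\,(Xf)(\delta_r\,\cdot),\qquad
Y[f(\delta_r\,\cdot)]=r^2\,(Yf)(\delta_r\,\cdot)
\]
for all smooth $f$.

\medskip
\noindent$\mathbf{[H_3]}$ Whenever $t>\tau$, any point $(x,t)$ can be
joined to any point $(\xi,\tau)$ by an admissible path.
\medskip

Two kinds of proof are known for results of this type. The first compares
\eqref{eq} with the smooth operator $\sum X_k^2+Y$. The proof in
\cite{WZ} is of this kind. It uses the fundamental solution and its
positivity, Folland's potential estimates \cite{F}, Moser's iteration, a
propagation of level sets in time, and a specially built cut-off function.
Guerand and Imbert \cite{GI} streamlined it for the kinetic equation.
Dietert and Hirsch \cite{DH} treat general vector fields, starting from an
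integrability gain and a positivity property for the smooth operator and
its dual; see also Citti, Manfredini and Sire \cite{CMS}. The second kind
grew out of the De Giorgi approach of Golse, Imbert, Mouhot and Vasseur
\cite{GIMV}, and integrates the equation along trajectories. It was
introduced by Guerand and Mouhot \cite{GM} and developed in
\cite{NZ,ADGLMR,DMNZ}; an exposition is given in \cite{BM}. The closest
work to this note is that of Dietert, Mouhot, Niebel and Zacher
\cite{DMNZ}. For Kolmogorov type drifts, they avoid the fundamental
solution by mollifying along explicit ``critical'' trajectories, and they
deduce a Sobolev inequality with which to run Moser's iteration. Several of
these papers also prove Harnack inequalities, which we do not consider.

The argument below needs neither the smooth operator nor special
trajectories. Convolution on the left commutes with the vector fields. It
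turns a sub-solution into a smooth function that can be integrated along
\emph{any} admissible path. We choose the convolution kernel to be
self-similar, so that this one integration compares the averages of the
sub-solution at two consecutive scales. Summing over the scales gives a
Poincar\'e type inequality with a free radius $r$. A small $r$ gives local
boundedness by a linear iteration, and a fixed $r$, applied to a logarithm,
gives the decay of oscillation.

Much of this is borrowed. Moving the divergence onto an averaging kernel
along a path is the idea of \cite{GM}, and comparing a sub-solution with a
one-sided mollification at every scale is the idea of \cite{DMNZ}.
Truncation is due to De Giorgi \cite{DG}. The logarithm is used as by Moser
\cite{M} and Kruzhkov \cite{K}, and as in \cite{WZ,GI,DH}. Telescoping
averages is a standard device \cite{HK}, and raising the level while
shrinking the ball about a point is in the spirit of \cite{KM}. The weight
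is a self-similar measure of the kind studied in \cite{H}. What we have not
seen elsewhere is the use of such a weight, together with left convolution,
in place of both the fundamental solution and the critical trajectories.

Let $\Omega\subset\R^{N+1}$ be open. A \emph{weak solution} of \eqref{eq}
in $\Omega$ is a function $u$ with $u,Xu\in L^2_{\rm loc}(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega \big(u\,Y\varphi+AXu\cdot X\varphi\big)=0
\qquad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation}
The vector fields are divergence free (see Section 2), so this is the
definition of \cite{WZ} without the extra requirement
$Yu\in L^2_{\rm loc}$. Put
\[
D=q_1+\dots+q_N+2,\qquad B_r=\delta_r\big((-1,1)^{N+1}\big),\qquad
B_r(z)=z\circ B_r ,
\]
and let $\osc$ denote the essential oscillation.

\begin{thm}\label{main}
Assume $\mathbf{[H_1]}$--$\mathbf{[H_3]}$. Every weak solution $u$ of
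\eqref{eq} in $\Omega$ agrees a.e.\ with a locally H\"older continuous
function. Moreover, there are $\alpha,\kappa\in(0,1)$ and $C$, depending
only on $\lambda$, the group and the vector fields, such that
\begin{equation}\label{holder}
\osc_{B_r(z)}u\le C\Big(\frac rR\Big)^{\alpha}
\Big(R^{-D}\int_{B_R(z)}u^2\Big)^{1/2}
\end{equation}
whenever $\overline{B_R(z)}\subset\Omega$ and $0<r\le\kappa R$.
\end{thm}

\section{Some Preliminary Results}

This section contains the standard facts about the group and the energy
estimates, with their proofs. Throughout, $C$ denotes constants that depend
only on $\lambda$, the group and the vector fields.

The identity of $G$ is fixed by the dilations, so it is $0$. Let
$J(z,\zeta)$ be the Jacobian determinant of $z\circ\zeta$ with respect to
either factor. Since $\delta_r$ is a linear automorphism,
$J(z,\zeta)=J(\delta_rz,\delta_r\zeta)$, and letting $r\to0$ gives $J=1$.
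Thus left and right translations preserve Lebesgue measure, while
$\delta_r$ multiplies it by $r^D$. Two consequences will be used.
\begin{itemize}
\item The flow $z\mapsto z\circ\exp(sZ)$ of a left invariant field $Z$
preserves measure, so $Z$ is divergence free.
\item Translations are continuous: if $f\in L^p_{\rm loc}$ and
$1\le p<\infty$, then $f(g\circ\cdot)$ and $f(\cdot\circ g)$ tend to $f$ in
$L^p_{\rm loc}$ as $g\to0$.
\end{itemize}
By continuity of the group law, we can fix $\kappa\in(0,\frac12)$ with
\begin{equation}\label{kappa}
\overline{B_\kappa}\circ\overline{B_\kappa}\subset B_{1/2}.
\end{equation}

We call $u$ a \emph{sub-solution} in $\Omega$ if
$u,Xu\in L^2_{\rm loc}(\Omega)$ and the integral in \eqref{weak} is $\le0$
for all $0\le\varphi\in C_0^\infty(\Omega)$. Adding a constant preserves
this property. By $\mathbf{[H_2]}$, if $u$ is a sub-solution in $B_r(z)$,
then $u(z\circ\delta_r\,\cdot)$ is a sub-solution in $B_1$ for the matrix
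$A(z\circ\delta_r\,\cdot)$, which has the same $\lambda$.

For $0\le\psi\in C_0^\infty(\R^{N+1})$ put
$\psi_r=r^{-D}\psi(\delta_{1/r}\,\cdot)$. The \emph{left convolution} of
$f\in L^1_{\rm loc}(\Omega)$ with $\psi$ is
\[
f^\psi(\zeta)=\int\psi(g)f(g\circ\zeta)\,dg=\int f\,\varphi_\zeta,
\qquad\text{where }\varphi_\zeta(z)=\psi(z\circ\zeta^{-1}).
\]
It is defined and smooth on the open set of $\zeta$ with
$(\supp\psi)\circ\zeta\subset\Omega$.

\begin{lemma}\label{conv}
Let $u$ be a sub-solution and $F=AXu$. Where $u^\psi$ is defined,
\begin{equation}\label{smooth}
X(u^\psi)=(Xu)^\psi,\qquad
Y(u^\psi)\ \ge\ \int F\cdot X\varphi_\zeta\ =\ -\sum_iX_i(F_i^\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be left invariant. The value $\varphi_\zeta(z)$ does not change
when $z$ and $\zeta$ are both multiplied on the right by $\exp(sZ)$. So
applying $Z$ in $\zeta$ is the same as applying $-Z$ in $z$, and
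$Z(f^\psi)(\zeta)=-\int f\,Z\varphi_\zeta$ for every locally integrable
$f$. This gives the two equalities. The inequality is the definition of a
sub-solution, tested with $\varphi_\zeta$.
\end{proof}

\begin{lemma}\label{chain}
Let $u$ be a sub-solution in $\Omega$ with values in a closed interval $I$.
Let $\Phi\in C^2(I)$ be nondecreasing and convex, with $\Phi''$ bounded.
Then $X\Phi(u)=\Phi'(u)Xu$, and for $0\le\varphi\in C_0^\infty(\Omega)$,
\begin{equation}\label{energy}
\int\varphi\,\Phi''(u)\,AXu\cdot Xu\le
-\int\big(\Phi(u)\,Y\varphi+\Phi'(u)\,AXu\cdot X\varphi\big).
\end{equation}
If $\Phi'$ is bounded, then $\Phi(u)$ is a sub-solution. The function
$u_+=\max(u,0)$ is also a sub-solution.
\end{lemma}

\begin{proof}
Take $\psi$ with $\int\psi=1$, and let $u_\varepsilon,F_\varepsilon$ be the
left convolutions of $u$ and $F=AXu$ with $\psi_\varepsilon$. Then
$u_\varepsilon$ has values in $I$, and
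$u_\varepsilon,Xu_\varepsilon,F_\varepsilon$ tend to $u,Xu,F$ in
$L^2_{\rm loc}$, and a.e.\ along a sequence. Multiply the inequality in
\eqref{smooth} by $\varphi\,\Phi'(u_\varepsilon)\ge0$ and integrate by
parts:
\[
\int\varphi\,\Phi''(u_\varepsilon)\,F_\varepsilon\cdot Xu_\varepsilon\le
-\int\big(\Phi(u_\varepsilon)\,Y\varphi
+\Phi'(u_\varepsilon)\,F_\varepsilon\cdot X\varphi\big).
\]
As $\Phi''$ is bounded and continuous, $\Phi(u_\varepsilon)$ converges in
$L^1_{\rm loc}$, $\Phi'(u_\varepsilon)$ in $L^2_{\rm loc}$, and
$\Phi''(u_\varepsilon)$ boundedly a.e. In the limit we obtain the chain
rule and \eqref{energy}. The left side of \eqref{energy} is nonnegative, so
$\Phi(u)$ is a sub-solution when $\Phi'$ is bounded.

Finally, take smooth convex $\Phi_n$ with $\Phi_n=0$ on $(-\infty,0]$ and
$\Phi_n'=1$ on $[1/n,\infty)$. The sub-solutions $\Phi_n(u)$ satisfy
$\Phi_n(u)\to u_+$ and $X\Phi_n(u)\to\mathbf 1_{\{u>0\}}Xu$ in
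$L^2_{\rm loc}$, so $u_+$ is a sub-solution.
\end{proof}

\begin{cor}\label{cacc}
Let $u\ge0$ be a sub-solution in $B_1$.
\begin{enumerate}
\item[(i)] $\|Xu\|_{L^2(B_{1/2})}\le C\|u\|_{L^2(B_1)}$.
\item[(ii)] If $u\le1$ and $K\ge1$, then $w=-\ln\big(1-(1-e^{-K})u\big)$ is
a sub-solution with $0\le w\le K$, and
$\|Xw\|_{L^2(B_{1/2})}\le C\sqrt K$ with $C$ independent of $K$.
\end{enumerate}
\end{cor}

\begin{proof}
Fix $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and take
$\varphi=\eta^2$ in \eqref{energy}. With $\Phi(s)=s^2/2$ on $[0,\infty)$
and norms in $L^2(B_1)$, we get
\[
\lambda^{-1}\|\eta Xu\|^2\le C\|u\|^2+C\|u\|\,\|\eta Xu\| .
\]
The function $\Phi(s)=-\ln(1-(1-e^{-K})s)$ on $[0,1]$ satisfies
$\Phi''=(\Phi')^2$, and so gives
\[
\lambda^{-1}\|\eta Xw\|^2\le CK+C\|\eta Xw\| .
\]
Both claims follow from Young's inequality.
\end{proof}

\section{Proof of the Main Theorem}

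The first two lemmas construct the weight and do not involve the equation.
Lemma \ref{poincare} is the Poincar\'e type inequality. From it we deduce
local boundedness (Lemma \ref{sup}) and the estimate that reduces the
oscillation (Lemma \ref{growth}).

\begin{lemma}\label{path}
There is a nonempty open set $U\subset B_\kappa$ with the following
property. If $f\in C^1(B_\kappa)$ satisfies $|Xf|\le b$ and $Yf\ge-b$ for a
constant $b$, then
\[
f(0)\le f(\zeta)+Cb\qquad\text{for all }\zeta\in U .
\]
\end{lemma}

\begin{proof}
Let $E_n$ be the set of endpoints of the admissible paths that start at
$0$, stay in $B_n$, and have $T\le n$ and $|\omega|\le n$. By
$\mathbf{[H_3]}$ these sets cover $\{t<0\}$. By Baire's theorem some
$\overline{E_n}$ has nonempty interior. Fix this $n$, put $r=\kappa/n$, and
let $U\subset B_\kappa$ be the interior of $\delta_r\overline{E_n}$.

If $\gamma$ is one of the paths defining $E_n$, then by $\mathbf{[H_2]}$
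the path $s\mapsto\delta_r\gamma(s/r^2)$ is admissible. It stays in
$B_\kappa$, lasts at most $r^2n$, and has control bounded by $n/r$. The
derivative of $f$ along it is therefore at least $-(1+n/r)b$. Integrating
gives the claim for $\zeta\in\delta_rE_n$, and by continuity for
$\zeta\in U$.
\end{proof}

\begin{lemma}\label{weight}
There are $\theta\in(0,1)$ and probability densities $p\in C_0^\infty(U)$
and $W\in C_0^\infty(B_\kappa)$ such that, for all locally integrable $f$,
\begin{equation}\label{self}
\int f\,W=\iint f(\delta_\theta g\circ\zeta)\,W(g)\,p(\zeta)\,dg\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Take any probability density $p\in C_0^\infty(U)$. Choose $\theta$ so small
that the compact set $S=\overline{B_{\theta\kappa}}\circ\supp p$ lies in
$B_\kappa$. For a probability measure $\nu$ on $\overline{B_\kappa}$, let
$\mathcal T\nu$ be the image of $\nu\otimes p\,d\zeta$ under
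$(g,\zeta)\mapsto\delta_\theta g\circ\zeta$. Then $\mathcal T$ is an
affine, weak-$*$ continuous map of the set of such measures into itself.

Starting from any $\nu_0$, the averages
$\nu_n=\frac1n\sum_{k<n}\mathcal T^k\nu_0$ satisfy
$\|\mathcal T\nu_n-\nu_n\|\le2/n$ in total variation. Hence any weak-$*$
limit point $\nu$ satisfies $\nu=\mathcal T\nu$. By left invariance of
Lebesgue measure, $\mathcal T\nu$ has the density
\[
W(z)=\int p\big((\delta_\theta g)^{-1}\circ z\big)\,d\nu(g),
\]
which is smooth and supported in $S$. The identity $\nu=\mathcal T\nu$ is
\eqref{self}.
\end{proof}

We fix $\theta$, $p$ and $W$, and define the averages
\[
M_rf(z)=\int f(z\circ\delta_rg)\,W(g)\,dg
=\int f(\zeta)\,W_r(z^{-1}\circ\zeta)\,d\zeta .
\]
For $z\in B_\kappa$ and $r\le\kappa$, they involve only the values of $f$
in $B_{1/2}$, by \eqref{kappa}.

\begin{lemma}\label{poincare}
If $w$ is a sub-solution in $B_1$ and $0<r\le\kappa$, then
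\begin{equation}\label{P}
\|(w-M_rw)_+\|_{L^2(B_\kappa)}\le Cr\,\|Xw\|_{L^2(B_{1/2})} .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=w^\psi$ with $\psi=W_\theta$. For $\zeta\in B_\kappa$, the function
$\varphi_\zeta$ is supported in $B_{1/2}$, and
$\varphi_\zeta+|X\varphi_\zeta|\le C$. So Lemma \ref{conv} gives
\[
|Xf|\le b,\qquad Yf\ge-b\qquad\text{in }B_\kappa,
\qquad\text{with }b=C\int_{B_{1/2}}|Xw| .
\]
By definition $f(0)=M_\theta w(0)$, and \eqref{self} says that
$\int fp=M_1w(0)$. Integrating the conclusion of Lemma \ref{path} against
$p$, we obtain
\[
M_\theta w(0)-M_1w(0)\le C\int_{B_{1/2}}|Xw| .
\]
Apply this to $w(z\circ\delta_s\,\cdot)$, where $z\in B_\kappa$ and
$0<s\le\kappa$:
\[
M_{\theta s}w(z)-M_sw(z)\le Cs\int_{B_{1/2}}|Xw|(z\circ\delta_sg)\,dg .
\]
For each $g\in B_{1/2}$, the map $z\mapsto z\circ\delta_sg$ preserves
measure and sends $B_\kappa$ into $B_{1/2}$. Minkowski's inequality
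therefore gives
\[
\|(M_{\theta s}w-M_sw)_+\|_{L^2(B_\kappa)}\le Cs\,\|Xw\|_{L^2(B_{1/2})} .
\]
Sum over $s=r,\theta r,\theta^2r,\dots$. Since $M_sw\to w$ in
$L^2(B_\kappa)$ as $s\to0$, by continuity of translations, \eqref{P}
follows.
\end{proof}

\begin{lemma}\label{sup}
If $u$ is a sub-solution in $B_1$, then $u\le C\|u_+\|_{L^2(B_1)}$ a.e.\ in
$B_\kappa$.
\end{lemma}

\begin{proof}
Write $[f]_s=\big(s^{-D}\int_{B_s}f_+^2\big)^{1/2}$. We first find a
constant $H$ such that, for every sub-solution $v$ in $B_1$,
\begin{equation}\label{half}
[v]_1\le\ell\quad\Longrightarrow\quad[v-H\ell]_\kappa\le\ell/2 .
\end{equation}
For $r\le\kappa$, the Cauchy--Schwarz inequality gives
$M_r(v_+)\le\|W_r\|_{L^2}\,\ell$ in $B_\kappa$. Lemma \ref{poincare} and
Corollary \ref{cacc}(i), applied to $v_+$, then give
\[
\big[\,v-\|W_r\|_{L^2}\,\ell\,\big]_\kappa\le Cr\ell .
\]
Fixing $r$ with $Cr\le\frac12$ proves \eqref{half} with
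$H=\|W_r\|_{L^2}$.

Suppose $[v]_1\le\ell$, and put $h_k=2H\ell(1-2^{-k})$. Applying
\eqref{half} to $v(\delta_{\kappa^k}\,\cdot)-h_k$, we get
$[v-h_k]_{\kappa^k}\le2^{-k}\ell$ by induction on $k$. In particular,
\[
[v-2H\ell]_{\kappa^k}\le2^{-k}\ell\qquad\text{for all }k\ge0 .
\]
Now take $v=u(z\circ\delta_\kappa\,\cdot)$ with $z\in B_\kappa$, and
$\ell=\kappa^{-D/2}\|u_+\|_{L^2(B_1)}$, which we may assume finite. Then
\[
\int_{B_1}(u-2H\ell)_+^2\,(z\circ\delta_{\kappa^{k+1}}g)\,dg\le4^{-k}\ell^2
\qquad\text{for all }z\in B_\kappa .
\]
As $k\to\infty$, the left side tends to $|B_1|\,(u-2H\ell)_+^2$ in
$L^1(B_\kappa)$, by continuity of translations. Hence $u\le2H\ell$ a.e.\ in
$B_\kappa$.
\end{proof}

\begin{lemma}\label{growth}
There are $\rho,\beta\in(0,1)$, depending only on $\lambda$, the group and
the vector fields, with the following property. If $u$ is a sub-solution in
$B_1$ with
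\[
0\le u\le1\qquad\text{and}\qquad\int_{\{u>0\}}W_\kappa\le\tfrac12 ,
\]
then $u\le\beta$ a.e.\ in $B_\rho$.
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,\kappa]$ so that
$\|W_\kappa(z^{-1}\circ\cdot)-W_\kappa\|_{L^1}\le\frac14$ for
$z\in B_\sigma$. For $K\ge1$, let $w$ be the logarithm in Corollary
\ref{cacc}(ii). Since $0\le w\le K\mathbf 1_{\{u>0\}}$, we have
$M_\kappa w\le\frac34K$ in $B_\sigma$. Lemma \ref{poincare} with $r=\kappa$
and Corollary \ref{cacc}(ii) give
\[
\|(w-\tfrac34K)_+\|_{L^2(B_\sigma)}\le C\sqrt K .
\]
By Lemma \ref{sup}, applied to $w(\delta_\sigma\,\cdot)-\frac34K$,
\[
w\le\tfrac34K+C\sqrt K\qquad\text{a.e.\ in }B_{\kappa\sigma},
\]
with $C$ independent of $K$. Fix $K$ so large that the right side is at
most $\frac78K$. Then, with $\rho=\kappa\sigma$,
\[
u=\frac{1-e^{-w}}{1-e^{-K}}\le\frac{1-e^{-7K/8}}{1-e^{-K}}=:\beta<1
\qquad\text{a.e.\ in }B_\rho . \qedhere
\]
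\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\overline{B_R(z)}\subset\Omega$. Lemma \ref{sup}, applied to
$\pm u(z\circ\delta_R\,\cdot)$, shows that
\begin{equation}\label{bound}
\|u\|_{L^\infty(B_{\kappa R}(z))}\le
C\Big(R^{-D}\int_{B_R(z)}u^2\Big)^{1/2}.
\end{equation}
We claim that
\begin{equation}\label{decay}
\osc_{B_{\rho r}(z)}u\le\frac{1+\beta}2\,\osc_{B_r(z)}u
\qquad\text{for }0<r\le\kappa R .
\end{equation}
We may assume that the right side is positive. Choose constants $c_1>0$ and
$c_2$ so that the solution $v=c_1u(z\circ\delta_r\,\cdot)+c_2$ has
essential infimum $-1$ and essential supremum $1$ on $B_1$. One of the
disjoint sets $\{v>0\}$ and $\{v<0\}$ has measure at most $\frac12$ for the
probability density $W_\kappa$. Replacing $v$ by $-v$ if necessary, assume
it is the first. Lemma \ref{growth}, applied to $v_+$, gives
$-1\le v\le\beta$ in $B_\rho$, which is \eqref{decay}. Iterating
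\eqref{decay} and using \eqref{bound}, we obtain \eqref{holder} for any
$\alpha\in(0,1)$ with $\rho^\alpha\ge(1+\beta)/2$.

Finally, let $q=\max(q_1,\dots,q_N,2)$. The map
$(z,\zeta)\mapsto z^{-1}\circ\zeta$ is smooth and vanishes on the diagonal.
So for $r\le1$ the set $B_r(z)$ contains the Euclidean ball of radius
$cr^q$ about $z$, with $c>0$ locally uniform in $z$. By \eqref{holder}, the
essential oscillation of $u$ on Euclidean balls of radius $s$ is
$O(s^{\alpha/q})$, locally uniformly in $\Omega$. Hence the means of $u$
over these balls converge locally uniformly as $s\to0$. Their limit equals
$u$ a.e.\ and belongs to $C^{\alpha/q}_{\rm loc}(\Omega)$. \qed

\begin{rmk}
Hypothesis $\mathbf{[H_3]}$ enters only in Lemma \ref{path}, and only to
ensure that the endpoints of the admissible paths from $0$ fill a set with
nonempty interior. The use of Baire's theorem there makes the constants
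non-explicit, but it involves the vector fields alone and not $A$.

By Krener's theorem \cite{Kr}, if a family of smooth vector fields
generates a Lie algebra of full rank at every point, then the set reached
from a given point by following finitely many of them forward in time has
nonempty interior. Applying this to the fields $Y+\sum\omega_kX_k$,
$\omega\in\R^{m_0}$, we see that Theorem \ref{main} remains true when
$\mathbf{[H_3]}$ is replaced by H\"ormander's rank condition for
$X_1,\dots,X_{m_0},Y$.
\end{rmk}

\end{document}
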